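\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\sub}{\subseteq}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\epsilon}

\title{Extracting almost all entropy from small bit-fixing sources}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $(n,k)$-bit-fixing source is the uniform distribution on a $k$-dimensional subcube of $\{0,1\}^n$. It is zero-fixing if the subcube contains the zero vector. Cohen and Shinkar showed that $k-O(1)$ almost uniform bits can be extracted deterministically from bit-fixing sources when $k\geq(1+o(1))\log\log n$. Pudl\'ak and R\"odl extracted a small fraction of the entropy from zero-fixing sources when $k$ is an iterated logarithm of $n$. They asked whether this fraction can be made close to~1, and whether bit-fixing sources of such small entropy have extractors.

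We answer both questions. For every fixed $\ell$ and $\eps>0$, and every $k\geq\log^{(\ell)}n$, we construct an $\eps$-extractor for $(n,k)$-bit-fixing sources that outputs $k-O(1)$ bits. For zero-fixing sources we extract $(1-o(1))k$ bits whenever $\log^*n=o(k/\log^2k)$, while it is known that only $O(\log k)$ bits can be extracted when $k$ is slightly below $\log^*n$. Both extractors are computable in polynomial time for $k\leq\log\log n$.

In terms of Ramsey theory, the vertices of a cube whose dimension is a tower of fixed height in $k$ can be colored by $\Omega(2^k)$ colors so that the colors are almost equally frequent in every $k$-dimensional subcube.
\end{abstract}

\section{Introduction}

Suppose that $k$ out of $n$ bits are uniformly random and the others are constant, and that we know neither the positions of the random bits nor the values of the constant ones. Such a distribution is called a \emph{bit-fixing source}~\cite{CGH}. An \emph{extractor} is a single function that turns every such source into a string of almost uniform bits. The basic question is how long this string can be. When $k$ is very small compared to $n$, this is a question in Ramsey theory. An extractor is a coloring of the cube that is balanced on all $k$-dimensional subcubes, and Ramsey's theorem says that some of these subcubes are colored in a very regular way.

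Kamp and Zuckerman~\cite{KZ} showed that $(\frac12-o(1))\log k$ bits can be extracted for every $n$. For $k$ polylogarithmic in $n$, Gabizon, Raz and Shaltiel~\cite{GRS} and Rao~\cite{Rao} gave explicit extractors with $(1-o(1))k$ output bits. A random function stops being an extractor when $k$ drops below $\log n$, see~\cite{RV}. Nevertheless, Cohen and Shinkar~\cite{CS} extracted $k-O(1)$ bits for $k\geq(1+o(1))\log\log n$. They also proved that the bound of Kamp and Zuckerman is tight when $n$ exceeds a tower of height $k^2$. For $k=o(\log\log n)$ we know of no published construction that extracts more than $O(\log k)$ bits.

More is known about \emph{zero-fixing sources}, introduced in~\cite{CS}, in which all constant bits are zeros. Pudl\'ak and R\"odl~\cite{PR} extracted $\delta_\ell k$ bits from them for $k\geq\log^{(\ell)}n$, where $\delta_\ell>0$ decreases exponentially with $\ell$. In the other direction, they proved that each additional logarithm costs about one bit. They closed their paper with two problems. The first is to narrow this gap, and in particular to decide whether $0.9k$ bits can be extracted. The second, which they regarded as the main one, is to construct extractors for equally small bit-fixing sources.

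We solve both problems, and show that the upper bound of~\cite{PR} is close to the truth even for bit-fixing sources. Our main result, Theorem~\ref{t-bit}, says that for $k\geq\log^{(\ell)}n$ one can extract
\[
k-C_\ell\log^8(1/\eps)
\]
bits with error $\eps$ from $(n,k)$-bit-fixing sources. Thus \emph{for every fixed number of logarithms and every fixed error, only a constant number of bits is lost}. By~\cite{PR}, the constant must grow with $\ell$. Our $C_\ell$ is doubly exponential in $\ell$, so we still get $(1-o(1))k$ bits for $k\geq 2^{2^{C\log^*n}}$. For zero-fixing sources we can go further. Theorem~\ref{t-zero} gives
\[
k-O(\ell\log^2k+\log(1/\eps))
\]
bits, with an absolute constant in the $O$. This locates the entropy at which almost complete extraction from zero-fixing sources becomes possible: it is $\log^*n$, up to a factor of about $(\log\log^*n)^2$.

As in~\cite{PR}, each extractor is a composition of two functions. The first condenses the source to a set whose size does not depend on $n$, and the second is a random function. The work is in making the first function almost injective on every source.

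For zero-fixing sources (Section~\ref{s-zero}) we use a few elements of the input set as a \emph{key}, which assigns short \emph{names} to all elements of $[n]$. We show that a random subset of any $k$-element set $V$ contains a key that gives distinct names to almost all elements of $V$. The table of all names under all keys in a set is its \emph{type}, and the type is our condenser. The keys come from a coloring of the grid, constructed in Section~\ref{s-ramsey}.

For bit-fixing sources (Section~\ref{s-bit}) we cannot look for a key in the input, because the random coordinates are hidden among the fixed ones. Instead we count, modulo 2, the subsets of the input that have a given type. This is a polynomial, and on a subcube its part of top degree does not depend on the fixed bits. That observation was used by Pudl\'ak, R\"odl and Sales~\cite{PRS} to bound Ramsey numbers of superdaisies. We have no control over the terms of lower degree, so we never try to decode the input. We show that products of our polynomials have almost $2^k$ different leading monomials, which forces the polynomials to take many values.

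\section{Notation and definitions}\label{s-notation}

Logarithms are binary and $[n]=\{1,\dots,n\}$. We put $\exp^0(x)=x$ and $\exp^{\ell+1}(x)=2^{\exp^\ell(x)}$. The condition $k\geq\log^{(\ell)}n$ means that $n\leq\exp^\ell(k)$, and $\log^*n$ is the least $\ell$ with $n\leq\exp^\ell(1)$. Constants hidden in $O(\cdot)$ are absolute in all lemmas, theorems and proofs.

We identify subsets of $[n]$ with vectors in $\{0,1\}^n$ and write $x^R$ for the monomial $\prod_{v\in R}x_v$. A \emph{$q$-random} subset of $V$ contains each element of $V$ independently with probability $q$. We use Chernoff's bounds in the following form: a binomial variable with mean $\nu$ is at most $\nu/2$ with probability at most $e^{-\nu/8}$, and at least $2\nu$ with probability at most $e^{-\nu/3}$.

\subsection{Sources and extractors}

\begin{definition}
Let $V\sub[n]$, $|V|=k$. A \emph{subcube with free set $V$} is obtained from $\{0,1\}^n$ by fixing the coordinates outside $V$. The uniform distribution on it is an \emph{$(n,k)$-bit-fixing source}. It is an \emph{$(n,k)$-zero-fixing source} if all fixed coordinates are 0.

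A function $F:\{0,1\}^n\to\{0,1\}^m$ is an \emph{$\eps$-extractor} for a class of sources if, for every source $X$ in the class, the statistical distance of $F(X)$ from the uniform distribution is at most~$\eps$.
\end{definition}

We identify a subcube with $\{0,1\}^k$ by listing its free coordinates in increasing order. The next definition says what we require from the first stage of an extractor.

\begin{definition}
A mapping $\Phi$ defined on $\{0,1\}^k$ is \emph{$(\Delta,\eps)$-injective} if there is a set $D\sub\{0,1\}^k$ with $|D|\geq(1-\eps)2^k$ on which $\Phi$ takes each value at most $2^\Delta$ times.
\end{definition}

The second stage is supplied by the usual counting argument.

\begin{lemma}\label{l-random}
Let $0<\eps\leq1/2$ and suppose that $\Delta':=\Delta+2\log(1/\eps)+1\leq k/2$. Let $\mathcal F$ be a family of at most $2^{2^{k/2}}$ $(\Delta,\eps)$-injective mappings from $\{0,1\}^k$ to a finite set $A$. Then for every $m\leq k-\Delta'$ there is $f:A\to\{0,1\}^m$ such that, for every $\Phi\in\mathcal F$ and uniformly random $x$, the distribution of $f(\Phi(x))$ is $2\eps$-close to uniform.
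\end{lemma}

\begin{proof}
Choose $f$ at random. Fix $\Phi\in\mathcal F$, its set $D$, and a set $E\sub\{0,1\}^m$. Let $p_y$ be the fraction of points of $D$ that $\Phi$ maps to $y$. Then $\sum_yp_y^2\leq\max_yp_y\leq2^{\Delta+1-k}$. By Hoeffding's inequality, the event
\[
\sum_{y:\,f(y)\in E}p_y>|E|2^{-m}+\eps
\]
has probability at most $\exp(-\eps^22^{k-\Delta})$. The number of pairs $(\Phi,E)$ is at most $2^{2^{k/2}+2^m}$, and $2^{k/2}+2^m\leq2^{k-\Delta'+1}=\eps^22^{k-\Delta}$. So some $f$ avoids all these events. Passing from $D$ to the whole cube adds at most $\eps$ to the error.
\end{proof}

\section{Extractors and Ramsey theory}\label{s-ramsey}

The limit on what can be extracted is the following theorem of Pudl\'ak and R\"odl~\cite{PR}. Let $k\geq2$, $i\leq k$ and $n\geq\exp^{i+1}(k+2\log k+2)$. Then every coloring of $\{0,1\}^n$ by at most $2^k$ colors uses at most $2^{k-i}+i$ colors on some $(n,k)$-zero-fixing source. Taking $i=\ell-2$, we see that for $n=\exp^\ell(k)$ and large $k$, an extractor with error at most $1/2$ loses at least $\ell-4$ bits. Taking $i=k$, we see that only $O(\log k)$ bits can be extracted when $k\leq(1-\gamma)\log^*n$, for any fixed $\gamma>0$ and large $n$. We will use this theorem only for comparison.

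Another Ramsey-type obstacle explains our choice of tools. Suppose that $V$ is split into pairs, and that the color of $X\sub V$ depends only on the sizes of the intersections of $X$ with the pairs. Then the color has entropy at most $3k/4$. Finding such pairs is the subject of Shelah's cube lemma~\cite{Shelah}, whose case of two pairs is known as the \emph{grid Ramsey problem}~\cite{CFLS}. To extract $0.9k$ bits we must therefore be able to tell the two elements of a pair apart with the help of other pairs.

\subsection{Shift graphs}

The vertices of the \emph{shift graph} are the $j$-element subsets of $[n]$. Its edges join $\{y_1,\dots,y_j\}$ to $\{y_2,\dots,y_{j+1}\}$ whenever $y_1<\dots<y_{j+1}$. For $j=1$ it is the complete graph. We need a classical fact, see~\cite{HE,PR}.

\begin{fact}\label{f-shift}
If the shift graph on $j$-sets has a proper coloring by $r\geq2$ colors, then the shift graph on $(j+1)$-sets has a proper coloring by $2\lceil\log r\rceil$ colors.
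\end{fact}

\begin{proof}
Write the colors in binary. Given a $(j+1)$-set, compare the color of its first $j$ elements with the color of its last $j$ elements. Record the first position where they differ and the bit of the former color in this position. If two adjacent sets had the same record, then this bit of the color of their intersection would be both 0 and 1.
\end{proof}

\subsection{A coloring of the grid}

The next lemma gives a coloring of the edges of the grid $K_n\,\square\,K_n$ in which no rectangle has both pairs of opposite sides equally colored. Conlon, Fox, Lee and Sudakov~\cite{CFLS} constructed such colorings with $\exp((\log n)^{2/5+o(1)})$ colors. We need a polylogarithmic number. In the proof, a row and a column take turns announcing random hash bits of themselves, somewhat as in interactive hashing~\cite{NOVY}.

\begin{lemma}\label{l-grid}
There is a constant $c_0\geq4$ such that for every $n\geq2$ there is a function $\chi:[n]^3\to[r]$, $r=\lfloor c_0\log^6n\rfloor$, with the following property. For all $a,b,c,d\in[n]$ with $a\neq b$ and $c\neq d$,
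\[
\chi(a;c,d)\neq\chi(b;c,d)\qquad\text{or}\qquad\chi(c;a,b)\neq\chi(d;a,b).
\]
\end{lemma}

\begin{proof}
Let $h:=\lceil2\log n\rceil+1$. Choose independent uniform bits $\beta(y,u)$ for all $y\in[n]$ and all binary words $u$ of length less than $2h$. For $a\neq b$ and $i\in\{0,1\}$ we define a tree $T_i(a,b)$ of words of length at most $2h$. Its root is the empty word. A vertex $u$ with $|u|<2h$ has the following children.
\begin{itemize}
\item If $|u|\not\equiv i\pmod2$, it has both children $u0$ and $u1$.
\item If $|u|\equiv i\pmod2$ and $\beta(a,u)=\beta(b,u)$, it has the single child $u\beta(a,u)$.
\item If $|u|\equiv i\pmod2$ and $\beta(a,u)\neq\beta(b,u)$, it has no child.
\end{itemize}
We claim that the bits can be chosen so that
\begin{enumerate}
\item[(i)] no intersection $T_0(a,b)\cap T_1(c,d)$ contains a word of length $2h$, and
\item[(ii)] every level of every tree $T_i(a,b)$ has fewer than $8h^2$ vertices.
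\end{enumerate}
The intersection in (i) is a path, which continues at each step with probability $1/2$. Hence (i) fails with probability at most $n^42^{-2h}\leq1/4$.

For (ii) it suffices to consider the levels congruent to $i$ modulo 2, since every other level is the root or is no larger than the preceding level. These levels are the generations of a branching process that starts with at most two individuals and runs for at most $h$ steps. Each individual has 0 or 2 descendants with equal probability, so the generating function maps $1+t$ to $1+t+t^2/2$. If we start with $t=1/(2h)$, then $t\leq1/h$ during the first $h$ iterations, because each of them adds at most $1/(2h^2)$. So the size $Y$ of any such level satisfies
\[
\mathrm E\,(1+1/(2h))^{Y}\leq(1+1/h)^2\leq4.
\]
Since $1+x\geq2^x$ on $[0,1]$, Markov's inequality gives $\Pr[Y\geq8h^2]\leq4\cdot2^{-4h}$. There are at most $2n^2(h+1)\leq2^{2h+1}$ levels to consider, so (ii) fails with probability at most $8\cdot2^{-2h}\leq1/8$. This proves the claim.

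Fix such bits, and number the $O(h^3)$ vertices of each tree. The \emph{walk of $y$} in $T_i(c,d)$ starts at the root and ends at a leaf. From a vertex $u$ with two children it goes to $u\beta(y,u)$, and from a vertex with one child it goes to that child. Let $\chi_i(y;c,d)$ be the number of the leaf where the walk ends, and let $\chi:=(\chi_0,\chi_1)$. For $c=d$ define $\chi$ arbitrarily. This function has $O(h^6)$ values.

Let $w$ be the last vertex of the path $T_0(a,b)\cap T_1(c,d)$. By (i), $|w|<2h$. Suppose that $|w|$ is even. Then $w$ has two children in $T_1(c,d)$, so it has no child in $T_0(a,b)$, which means that $\beta(a,w)\neq\beta(b,w)$. Since $w\in T_0(a,b)$, the walks of $a$ and $b$ in $T_1(c,d)$ both pass through $w$. There they go to different children, so $\chi_1(a;c,d)\neq\chi_1(b;c,d)$. If $|w|$ is odd, the same argument gives $\chi_0(c;a,b)\neq\chi_0(d;a,b)$.
\end{proof}

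\section{An extractor for zero-fixing sources of entropy close to $\log^*n$}\label{s-zero}

In this section we prove the following theorem. The running time is treated in Section~\ref{s-time}, together with that of the other extractor.

\begin{theorem}\label{t-zero}
There is a constant $C$ with the following property. Let $\ell\geq1$, $2\leq k\leq n\leq\exp^\ell(k)$ and $0<\eps\leq1/2$. Then for every positive integer
\[
m\leq k-C(\ell\log^2k+\log(1/\eps))
\]
there is an $\eps$-extractor $F:\{0,1\}^n\to\{0,1\}^m$ for $(n,k)$-zero-fixing sources. If $k\leq\log\log n$, then $F$ is computable in time polynomial in $n$.
\end{theorem}

With $\ell=\log^*n$ this gives $(1-o(1))k$ bits with error $o(1)$ whenever $\log^*n=o(k/\log^2k)$. In the same range it gives $0.99k$ bits with error $2^{-\Omega(k)}$. From now on we fix $\ell$, $k$ and $n$ as in the theorem.

\subsection{Keys, names and types}

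We will shorten the elements of $[n]$ in $\ell$ rounds, in the manner of iterated color reduction~\cite{Linial}. Put $s:=\lfloor2\log k\rfloor$ and $n_0:=n$. For $j=1,\dots,\ell$ let $\chi_j:[n_{j-1}]^3\to[r_j]$ be given by Lemma~\ref{l-grid}, and put $n_j:=(r_j+1)^s$. We regard sequences over $[r_j]$ of length at most $s$ as elements of $[n_j]$.

Let $t_j:=\exp^{\ell-j}(k)$. For a sufficiently large constant $A$ we have $\log n_j\leq As\log t_j$ for all $j$. Indeed, this holds for $j=0$. If it holds for $j-1$, then $\log n_{j-1}\leq Ast_j\leq2At_j^2$, and so
\[
\log n_j\leq s\bigl(6\log\log n_{j-1}+\log(2c_0)\bigr)\leq s\bigl(12\log t_j+6\log(2A)+\log(2c_0)\bigr)\leq As\log t_j.
\]
In particular, $\log n_\ell=O(\log^2k)$. Since $2\lceil\log n_{j-1}\rceil\leq n_j$, Fact~\ref{f-shift} gives a proper coloring $\psi$ of the shift graph on $(\ell+1)$-subsets of $[n]$ by $n_\ell$ colors. It will be needed only in Section~\ref{s-bit}.

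\begin{definition}
A \emph{key} is a tuple $S=(S_1,\dots,S_\ell)$, where each $S_j$ is a list of at most $s$ ordered pairs of elements of $[n]$. These elements are the \emph{entries} of $S$, and $S$ is a key \emph{in} a set $R$ if all its entries belong to $R$. For $y\in[n]$ put $g^0_S(y):=y$ and
\[
g^j_S(y):=\Bigl(\chi_j\bigl(g^{j-1}_S(y);\,g^{j-1}_S(u),g^{j-1}_S(v)\bigr)\Bigr)_{(u,v)\in S_j}\in[n_j].
\]
The \emph{name} of $y$ under $S$ is $g_S(y):=g^\ell_S(y)$.
\end{definition}

Let $V\sub[n]$, $2\leq|V|\leq k$. An element of $V$ is \emph{ambiguous} under $S$ if it has the same name as another element of $V$. A key in $V$ is \emph{short} if each of its lists has at most $2\log|V|$ pairs. Both notions are relative to $V$, which will be clear from the context. A short key has at most $4\ell\log|V|$ entries, and the number of short keys is at most
\begin{equation}\label{e-keys}
(|V|^2+1)^{2\ell\log|V|}\leq2^{6\ell\log^2|V|}.
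\end{equation}

\begin{definition}
Let $R\sub[n]$, $|R|\leq k$. The \emph{type} $\tau(R)$ consists of the number $|R|$, the table of the values $g_S(y)$ for all keys $S$ in $R$ and all $y\in R$, and the table of the values of $\psi$ on the $(\ell+1)$-subsets of $R$. In both tables the elements of $R$ are referred to only by their positions in the increasing enumeration of $R$.
\end{definition}

There are at most $(k^2+1)^{\ell s}$ keys in $R$. So we can encode the types by distinct binary strings of a common length
\begin{equation}\label{e-L}
L=2^{O(\ell\log^2k)}.
\end{equation}

\subsection{The naming procedure}

The procedure below repeats, in each round, the greedy construction of a dominating set in a tournament.

\begin{lemma}\label{l-naming}
Let $V\sub[n]$, $2\leq|V|\leq k$, let $\lambda\geq1$ and $0<q\leq1$, and let $R$ be a $q$-random subset of $V$. With probability at least $1-2^{-\lambda}$ there is a short key in $R$ under which at most $36q^{-2}(\ell\log|V|+\lambda)$ elements of $V$ are ambiguous.
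\end{lemma}

\begin{proof}
We build the lists $S_1,\dots,S_\ell$ one after another while gradually exposing $R$. Let $U$ be the set of elements whose membership in $R$ has not yet been exposed. Initially $U=V$. At the beginning of round $j$ the list $S_j$ is empty, and $g:=g_S^{j-1}$ is injective on $U$.

During round $j$, let $E$ be the set of pairs $a<b$ in $U$ on which $g^j_S$, computed from the current list $S_j$, takes equal values. Say that $(u,v)\in E$ \emph{cuts} $(a,b)\in E$ if
\[
\chi_j(g(a);g(u),g(v))\neq\chi_j(g(b);g(u),g(v)).
\]
By Lemma~\ref{l-grid}, every pair in $E$ cuts itself, and of any two pairs one cuts the other. So if $E\neq\emptyset$, some $(u,v)\in E$ cuts more than half of $E$. We make a \emph{trial}: we expose $u$ and $v$ and remove them from $U$. If both are in $R$, the trial is \emph{successful}, and we append $(u,v)$ to $S_j$. The round ends when $E=\emptyset$. At this point $g^j_S$ is injective on $U$.

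The set $E$ never grows during a round, and every success at least halves it. Initially $|E|<|V|^2/2$, so a round has at most $2\log|V|$ successes. Thus the resulting key is short. Each trial succeeds with probability $q^2$, whatever happened before. Let $t:=\lceil8q^{-2}(\ell\log|V|+\lambda)\rceil$. If there are more than $t$ trials, then at most $2\ell\log|V|\leq tq^2/2$ of the first $t$ succeed. This has probability at most $e^{-tq^2/8}\leq2^{-\lambda}$. Otherwise at most $2t$ elements are exposed. Each name is carried by at most one unexposed element, so at most $4t$ elements are ambiguous.
\end{proof}

\subsection{The extractor}

\begin{proof}[Proof of Theorem~\ref{t-zero}]
Consider a zero-fixing source with free set $V$. Apply Lemma~\ref{l-naming} with $q=1/2$ and $\lambda=\log(2/\eps)$, and let $a:=144(\ell\log k+\lambda)$. Let $D$ be the family of sets $X\sub V$ that contain a short key $S$ with at most $a$ ambiguous elements. Then $|D|\geq(1-\eps/2)2^k$.

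A set $X\in D$ is determined by $V$ and $\tau(X)$ together with
\begin{enumerate}
\item the key $S$,
\item the positions of the entries of $S$ in $X$, and
\item the set of ambiguous elements that belong to $X$.
\end{enumerate}
Indeed, the type and the positions give the names under $S$ of all elements of $X$, and an unambiguous element of $V$ is in $X$ if and only if its name is among them. By~\eqref{e-keys}, there are at most $2^\Delta$ possibilities for the three items, where $\Delta:=12\ell\log^2k+a$. So the mapping $X\mapsto\tau(X)$ is $(\Delta,\eps/2)$-injective on the source.

As a mapping on $\{0,1\}^k$, it is determined by $\tau(V)$. Hence at most $2^L$ such mappings arise from all sources together. Since $m\geq1$, we have $k\geq C(\ell\log^2k+\log(1/\eps))$. For large $C$ this implies $L\leq2^{k/2}$, and the other hypotheses of Lemma~\ref{l-random} hold with $\eps/2$ in place of $\eps$. Take the function $f$ from that lemma and put $F(X):=f(\tau(X))$ for $|X|\leq k$. On larger sets $F$ is arbitrary.
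\end{proof}

\section{An extractor for bit-fixing sources with constant entropy loss}\label{s-bit}

We now come to the main result.

\begin{theorem}\label{t-bit}
For every $\ell\geq1$ there is a constant $C_\ell\leq2^{2^{O(\ell)}}$ with the following property. Let $2\leq k\leq n\leq\exp^\ell(k)$ and $0<\eps\leq1/2$. Then for every positive integer
\[
m\leq k-C_\ell\log^8(1/\eps)
\]
there is an $\eps$-extractor $F:\{0,1\}^n\to\{0,1\}^m$ for $(n,k)$-bit-fixing sources. If $k\leq\log\log n$, then $F$ is computable in time polynomial in $n$.
\end{theorem}

For fixed $\ell$ we get $k-O_\ell(1)$ bits with any constant error, and $k-O_\ell(k^{8/9})$ bits with error $2^{-k^{1/9}}$. Taking $\ell=\log^*n$ and $\eps=1/k$, we get the following.

\begin{corollary}
There is a constant $C$ such that for $2^{2^{C\log^*n}}\leq k\leq n$ there is a $(1/k)$-extractor for $(n,k)$-bit-fixing sources with $(1-o(1))k$ output bits.
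\end{corollary}

In Section~\ref{s-zero} we showed that few subsets of $V$ share the type of a random subset. Here we need to know where these subsets can differ from it. We will show that the differences are confined to a small set, which can be specified in advance. Throughout this section $p:=1/200$.

\subsection{Embeddings}

Let $R\sub V\sub[n]$, $|V|\leq k$. An \emph{embedding} of $R$ in $V$ is an increasing mapping $\pi:R\to V$ with $\tau(\pi(R))=\tau(R)$. This means that $\pi$ preserves $\psi$ and that
\begin{equation}\label{e-emb}
g_{\pi(S)}(\pi(y))=g_S(y)\qquad\text{for all keys $S$ in $R$ and all $y\in R$.}
\end{equation}
A restriction of an embedding is an embedding.

\begin{definition}
The \emph{loose set} $\Lambda(R,V)$ consists of all elements $x$ and $\pi(x)$, where $x\in V$ and $\pi$ is an embedding of $R\cup\{x\}$ in $V$ such that $\pi(x)\neq x$. We say that $R$ is \emph{rigid} in $V$ if $\Lambda(R,V)=\emptyset$.
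\end{definition}

\begin{lemma}\label{l-loose}
\begin{enumerate}
\item[(a)] If $R\sub R'\sub V$, then $\Lambda(R',V)\sub\Lambda(R,V)$.
\item[(b)] If $\Lambda(R,V)\sub Z\sub V$, then $\Lambda(R,V)\sub\Lambda(R\cap Z,Z)$.
\item[(c)] $V$ is rigid in $V$. If $R$ is rigid in $V$, then no other subset of $V$ has the type of $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows by restricting embeddings. For (b), let $\pi$ embed $R\cup\{x\}$ in $V$ with $\pi(x)\neq x$. Then $x,\pi(x)\in Z$. Every $u\in R\cap Z$ is either fixed by $\pi$ or mapped into $\Lambda(R,V)\sub Z$. So $\pi$ restricts to an embedding of $(R\cap Z)\cup\{x\}$ in $Z$. For (c), the only increasing mapping $V\to V$ is the identity. If $R$ is rigid, then taking $x\in R$ in the definition shows that the only embedding of $R$ in $V$ is the identity.
\end{proof}

In the next two lemmas, $V\sub[n]$, $2\leq|V|\leq k$, $\lambda\geq\log|V|$, and $R$ is a $p$-random subset of $V$. The first lemma is where the shift graph is used.

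\begin{lemma}\label{l-moved}
There is an integer $\mu$ with $2\lambda\leq\mu\leq2^{O(\ell)}\lambda^2$ such that, with probability at least $1-2\cdot2^{-\lambda}$, every embedding of $R$ in $V$ moves fewer than $\mu$ elements.
\end{lemma}

\begin{proof}
Put $a:=36p^{-2}(\ell+1)\lambda$ and $d:=\lceil13\ell\lambda^2p^{-(\ell+1)}\rceil$. We associate a family of \emph{obstacles} with each pair $(S,S')$ of short keys in $V$. This is done without reference to $R$. For $y\in V$ unambiguous under $S$, let
\[
N(y):=\{y'\in V\mid g_{S'}(y')=g_S(y)\}.
\]
These sets are pairwise disjoint. Call $y$ \emph{lost} if $N(y)=\emptyset$. If $N(y)$ has exactly one element, denote it by $\varphi(y)$. Thus $\varphi$ is an injective partial mapping on $V$. A \emph{chain} is a set $\{y,\varphi(y),\dots,\varphi^\ell(y)\}$ such that $\varphi(y)\neq y$ and all listed elements are in the domain of $\varphi$. The obstacles are the chains and the singletons of lost elements.

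If $(S,S')$ has $d$ pairwise disjoint obstacles, then the probability that $R$ contains none of them is at most $(1-p^{\ell+1})^d\leq2^{-13\ell\lambda^2}$. By~\eqref{e-keys} there are at most $2^{12\ell\lambda^2}$ pairs $(S,S')$. Together with Lemma~\ref{l-naming}, this shows that with probability at least $1-2\cdot2^{-\lambda}$ both of the following hold.
\begin{enumerate}
\item[(i)] There is a short key in $R$ with at most $a$ ambiguous elements.
\item[(ii)] $R$ contains an obstacle of every pair that has $d$ pairwise disjoint obstacles.
\end{enumerate}
Assume (i) and (ii), let $S$ be the key from (i), and let $\pi$ be an embedding of $R$ in $V$. Put $S':=\pi(S)$. By~\eqref{e-emb}, no element of $R$ is lost, and $\pi=\varphi$ on the elements of $R$ where $\varphi$ is defined.

Suppose that $R$ contains a chain, and put $y_j:=\varphi^j(y)$ for $j\leq\ell+1$. Then $\pi(y_j)=y_{j+1}$ for $j\leq\ell$. Since $\pi$ is increasing and $y_0\neq y_1$, the sequence $y_0,\dots,y_{\ell+1}$ is strictly monotone. So $\pi$ maps $\{y_0,\dots,y_\ell\}$ to a neighbor in the shift graph, which is impossible because $\pi$ preserves $\psi$. Thus $R$ contains no obstacle of $(S,S')$. By (ii), this pair does not have $d$ pairwise disjoint obstacles.

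In particular, fewer than $d$ elements are lost. The disjoint sets $N(y)$ lie in $V$, and at least $|V|-a-d$ of them are nonempty. So at most $a+d$ of them have more than one element, and $\varphi$ is undefined on at most $2a+2d$ elements. By injectivity, there are at most $(\ell+1)(2a+2d)$ elements $y$ for which $y,\varphi(y),\dots,\varphi^\ell(y)$ are not all in the domain of $\varphi$. Every other element moved by $\pi$ starts a chain. A maximal family of disjoint chains covers fewer than $(\ell+1)d$ elements and meets every chain, and each element lies in chains with at most $\ell+1$ different starting points. So fewer than $(\ell+1)^2d$ elements start a chain. We can take $\mu:=\lceil(\ell+1)(2a+2d)+(\ell+1)^2d\rceil$.
\end{proof}

\begin{lemma}\label{l-step}
There is a set $Z\sub V$, not depending on $R$, such that $|Z|\leq2^{O(\ell)}\lambda^7$ and
\[
\Pr[\Lambda(R,V)\sub Z]\geq1-3\cdot2^{-\lambda}.
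\]
\end{lemma}

\begin{proof}
Take $\mu$ from Lemma~\ref{l-moved} and put $q:=p/(64\ell\lambda\mu)$. For each $Q\sub V$ fix a short key $S(Q)$ in $Q$ with the least number of ambiguous elements; the key with empty lists is always available. For a $q$-random $Q$, Lemma~\ref{l-naming} shows that the expected number of elements ambiguous under $S(Q)$ is at most
\[
36q^{-2}(\ell+1)\lambda+|V|2^{-\lambda}\leq37q^{-2}(\ell+1)\lambda.
\]
Let $Z$ be the set of elements that are ambiguous under $S(Q)$ with probability more than $1/4$. Then $|Z|\leq148q^{-2}(\ell+1)\lambda\leq2^{O(\ell)}\lambda^7$.

Let $Q_1,\dots,Q_{16\mu}$ be independent $q$-random subsets of $V$. Since $16\mu q\leq p$, we can couple them with $R$ so that all are contained in $R$. Fix $y\in V\setminus Z$. Go through the sets $Q_i$ in order, and keep the key $S(Q_i)$ if $y$ is unambiguous under it and it shares no entry with the keys kept before. As long as fewer than $\mu$ keys have been kept, they have at most $4\ell\lambda\mu$ entries in total, and the next set meets these entries with probability at most $4\ell\lambda\mu q\leq1/4$. So the next key is kept with probability at least $1/2$. By Chernoff's bound, the probability that fewer than $\mu$ keys are kept is at most $e^{-\mu}\leq2^{-2\lambda}$. Hence, with probability at least $1-2^{-\lambda}$, every $y\in V\setminus Z$ is unambiguous under each of some $\mu$ keys in $R$ with pairwise disjoint sets of entries.

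Assume this and the conclusion of Lemma~\ref{l-moved}. Let $\pi$ embed $R\cup\{x\}$ in $V$ with $\pi(x)\neq x$, and suppose that some $y\in\{x,\pi(x)\}$ is not in $Z$. As $\pi$ moves fewer than $\mu$ elements of $R$, it fixes all entries of one of the $\mu$ keys of $y$. Under this key $x$ and $\pi(x)$ have the same name, by~\eqref{e-emb}. So $y$ is ambiguous under it, a contradiction.
\end{proof}

\subsection{Rigid subsets}

By iterating Lemma~\ref{l-step} we remove the dependence on $|V|$.

\begin{lemma}\label{l-local}
There is $B=2^{O(\ell)}$ with the following property. For every $V\sub[n]$ with $|V|\leq k$ and every $\lambda\geq1$ there is $Z\sub V$ such that $|Z|\leq B\lambda^7$ and a $p$-random $R\sub V$ satisfies $\Lambda(R,V)\sub Z$ with probability at least $1-2^{-\lambda}$.
\end{lemma}

\begin{proof}
Put $V_0:=V$. While $|V_i|>B\lambda^7$, let $V_{i+1}\sub V_i$ be the set obtained by applying Lemma~\ref{l-step} to $V_i$ with the parameter $\lambda_i:=\lambda+\log|V_i|+3$. We have
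\[
|V_{i+1}|\leq2^{O(\ell)}\lambda_i^7\leq2^{O(\ell)}\bigl(\lambda^7+\sqrt{|V_i|}\bigr)\leq|V_i|/2,
\]
provided that $B=2^{O(\ell)}$ is large enough. Let $Z$ be the last set of the sequence. The probability that $\Lambda(R\cap V_i,V_i)\not\sub V_{i+1}$ for some $i$ is at most $\frac38\,2^{-\lambda}\sum_i1/|V_i|\leq2^{-\lambda}$. If this happens for no $i$, then Lemma~\ref{l-loose}(b) and induction give $\Lambda(R,V)\sub V_i$ for all $i$.
\end{proof}

It follows that a random set is rigid with probability bounded away from zero.

\begin{corollary}\label{c-rigid}
For every $V\sub[n]$ with $|V|\leq k$, a $p$-random subset of $V$ is rigid in $V$ with probability at least $\theta:=p^B/2$.
\end{corollary}

\begin{proof}
Take $Z$ from Lemma~\ref{l-local} with $\lambda=1$. We have $Z\sub R$ with probability at least $p^B$. Conditioning on this event amounts to adding $Z$ to $R$. So by Lemma~\ref{l-loose}(a), the conditional probability of $\Lambda(R,V)\sub Z$ is at least $1/2$. If both events hold, then $\Lambda(R,V)\sub\Lambda(Z,Z)=\emptyset$ by Lemma~\ref{l-loose}(b) and (c).
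\end{proof}

To get probability close to 1, we allow ourselves to discard a few elements. Suppose that positive weights are assigned to the elements of $V$, and let the weight of a set be the sum of the weights of its elements. Call $R\sub V$ \emph{extremal} if every other subset of $V$ of the same type is strictly heavier than $R$.

\begin{lemma}\label{l-extremal}
Let $V\sub[n]$, $|V|=k$, and $0<\delta\leq1/2$. There are positive weights on $V$ and a set $Z\sub V$ with $|Z|\leq2^{2^{O(\ell)}}\log^8(1/\delta)$ such that, with probability at least $1-2\delta$, a $p$-random subset of $V$ can be made extremal by deleting some elements of $Z$ from it.
\end{lemma}

\begin{proof}
Put $T:=\lceil\theta^{-1}\ln(1/\delta)\rceil$, $\lambda:=\log(T/\delta)$ and $V_1:=V$. For $t=1,\dots,T$ let $Z_t\sub V_t$ be given by Lemma~\ref{l-local} applied to $V_t$ and $\lambda$, and put $V_{t+1}:=V_t\setminus Z_t$. Let $Z:=Z_1\cup\dots\cup Z_T$. Since $T\leq2^{2^{O(\ell)}}\log(1/\delta)$ and $\lambda\leq2^{O(\ell)}\log(1/\delta)$, the size $|Z|\leq TB\lambda^7$ is as required. Give the elements of $Z_t$ weight $(k+1)^{T+1-t}$ and the elements outside $Z$ weight 1. Then each element of $V\setminus V_t$ is heavier than the whole of $V_t$.

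Let $R$ be $p$-random. With probability at least $1-\delta$ we have $\Lambda(R\cap V_t,V_t)\sub Z_t$ for all $t$. The sets $Z_t$ are disjoint, so the events ``$R\cap Z_t$ is rigid in $Z_t$'' are independent. By Corollary~\ref{c-rigid}, one of them occurs with probability at least $1-(1-\theta)^T\geq1-\delta$. So with probability at least $1-2\delta$ there is a $t$ for which, by Lemma~\ref{l-loose}(b), $R\cap V_t$ is rigid in $V_t$. Any other subset of $V$ of the same type as $R\cap V_t$ then contains an element outside $V_t$, and so is heavier. Thus $R\cap V_t$ is extremal, and $R\setminus V_t\sub Z$.
\end{proof}

\subsection{The polynomial mapping}

We would like to have one polynomial for each type, but there are too many types for Lemma~\ref{l-random}. So we hash them first. Put
\[
b:=\lfloor k/100\rfloor,\qquad M:=\sum_{r\leq b}\binom kr\leq2^{0.081k},
\]
where the inequality is the usual entropy bound. Choose a prime $P$ with $LM^2<P\leq2LM^2$. For $R\sub[n]$, $|R|\leq b$, let $h_R$ be the polynomial over $\F_P$ of degree less than $L$ whose coefficients are the bits of $\tau(R)$. For $\alpha,\beta\in\F_P$ and $0\leq r\leq b$ define
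\[
\Phi_{\alpha,\beta,r}(x):=\sum_{\substack{R\sub[n],\ |R|=r\\ h_R(\alpha)=\beta}}x^R\pmod2 .
\]
Let $\Phi(x)$ be the vector of all these $(b+1)P^2$ bits.

\begin{lemma}\label{l-poly}
Let $0<\eps\leq1/2$ and $k\geq600\ln(400/\eps)$. Then the restriction of $\Phi$ to every $k$-dimensional subcube is $(\Delta,\eps)$-injective, where $\Delta=2^{2^{O(\ell)}}\log^8(1/\eps)$.
\end{lemma}

\begin{proof}
Fix a subcube with free set $V$. We represent functions from it to $\F_2$ by multilinear polynomials in the variables $x_v$, $v\in V$. The set $V$ has $M$ subsets of size at most $b$, and two different polynomials $h_R$ agree at fewer than $L$ points. Hence there is an $\alpha$ for which $h_R(\alpha)$ determines $\tau(R)$ among these subsets. For such a subset $R$, let $\Phi_R$ be the restriction of $\Phi_{\alpha,h_R(\alpha),|R|}$ to the subcube. A monomial $x^{R'}$ with $R'\not\sub V$ restricts to zero or to a monomial of smaller degree. So, whatever the fixed bits are,
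\begin{equation}\label{e-top}
\Phi_R=\sum_{\substack{R'\sub V\\ \tau(R')=\tau(R)}}x^{R'}\ +\ \text{terms of degree less than }|R|.
\end{equation}

Take the weights and the set $Z$ from Lemma~\ref{l-extremal} with $\delta:=\eps/400$. Call $W\sub V$ \emph{good} if it is a disjoint union
\begin{equation}\label{e-good}
W=G\cup R_1\cup\dots\cup R_{100},
\end{equation}
where $G\sub Z$ and each $R_j$ is extremal and has at most $b$ elements.

We claim that at least $(1-\eps)2^k$ sets are good. Label the elements of $V$ independently and uniformly by $1,\dots,200$, and let $W_j$ be the set of elements with label $j$. Each $W_j$ is $p$-random, and $W:=W_1\cup\dots\cup W_{100}$ is a uniformly random subset of $V$. The probability that $|W_j|>k/100$ is at most $e^{-k/600}\leq\delta$. So with probability at least $1-300\delta\geq1-\eps$, every $W_j$ with $j\leq100$ has at most $b$ elements and becomes extremal after deleting some elements of $Z$. Then $W$ is good, which proves the claim.

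For each good $W$ fix a decomposition~\eqref{e-good} and put
\[
\Pi_W:=x^G\,\Phi_{R_1}\cdots\Phi_{R_{100}}.
\]
Expand this product using~\eqref{e-top} and the relations $x_v^2=x_v$. All terms have degree at most $|W|$. A term of degree exactly $|W|$ comes from a choice of sets $R'_1,\dots,R'_{100}\sub V$ with $\tau(R'_j)=\tau(R_j)$ that are disjoint from each other and from $G$. The choice $R'_j=R_j$ gives $x^W$. Since each $R_j$ is extremal, every other choice gives a monomial $x^{W'}$ with $W'$ strictly heavier than $W$. Thus $x^W$ occurs in $\Pi_W$ with coefficient 1, and all other monomials of $\Pi_W$ have smaller degree, or the same degree and larger weight.

It follows that the functions $\Pi_W$ are linearly independent. Indeed, in a nonempty family of good sets take a lightest $W$ among those of maximum size. Then $x^W$ occurs in $\Pi_W$ and in no other $\Pi_{W'}$ from the family.

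Every $\Pi_W$ depends only on the pair $(x|_Z,\Phi(x))$. The dimension of the space of all functions that depend only on this pair is the number of values that the pair takes. So it takes at least $(1-\eps)2^k$ values on the subcube. Let $D$ contain one point for each of these values. On $D$, the mapping $\Phi$ takes each value at most $2^{|Z|}$ times.
\end{proof}

\subsection{The extractor}

\begin{proof}[Proof of Theorem~\ref{t-bit}]
Let $\Delta$ be the bound of Lemma~\ref{l-poly} for the error $\eps/2$. Since $m\geq1$, we have $k\geq C_\ell\log^8(1/\eps)$. By~\eqref{e-L}, we can choose $C_\ell\leq2^{2^{O(\ell)}}$ so large that
\[
C_\ell\log^8(1/\eps)\geq2\bigl(\Delta+2\log(2/\eps)+1\bigr),\qquad k\geq600\ln(800/\eps),\qquad L\leq2^{k/100},
\]
and that $k$ exceeds any required absolute constant.

By Lemma~\ref{l-poly}, the restriction of $\Phi$ to each $k$-dimensional subcube is $(\Delta,\eps/2)$-injective. Each coordinate of the restriction is a multilinear polynomial of degree at most $b$ in $k$ variables, so it has $M$ coefficients. Hence the restriction is described by
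\begin{equation}\label{e-count}
(b+1)P^2M\leq4kL^2M^5\leq4k\,2^{0.425k}\leq2^{k/2}/k^3
\end{equation}
bits. Thus Lemma~\ref{l-random} applies to the family of all these restrictions, with $\eps/2$ in place of $\eps$. If $f$ is the function it provides, then $F:=f\circ\Phi$ is the required extractor.
\end{proof}

\subsection{The running time}\label{s-time}

Assume that $k\leq\log\log n$, so that $2^{O(2^k)}$ is polynomial in $n$. By adjusting the constants in the theorems, we may assume that $\eps$ is a power of $1/2$ and that $k$ is large. Three things have to be computed.

\medskip
\noindent{\bf The colorings.} The recurrence $\log n_j\leq s(6\log\log n_{j-1}+O(1))$ gives $n_j=O(n)$ for all $j$. So Lemma~\ref{l-grid} uses polynomially many random bits and polynomially many bad events. When some of the bits are fixed, the conditional probability of each bad event can be computed exactly by recursion over the binary tree of depth $2h$. The method of conditional expectations then finds $\chi_1,\dots,\chi_\ell$ in polynomial time. The coloring $\psi$ is explicit, and $L\leq2^k$, so the type of a set is computable in polynomial time.

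\medskip
\noindent{\bf The polynomial mapping.} The definition of $\Phi$ involves about $n^b$ sets, so we first shorten the input. Choose a prime $n'$ with $n^{1/k}\leq n'\leq4n^{1/k}$. Then $k^3\leq n'\leq n$. Identify the elements of $[n]$ with distinct polynomials of degree less than $k$ over $\F_{n'}$, and fix $k^3$ points $\gamma\in\F_{n'}$. For each of them define $x^{(\gamma)}\in\{0,1\}^{n'}$ by letting its coordinate $z$ be the parity of the bits $x_v$ with $v(\gamma)=z$.

For every $k$-set $V$, one of the points $\gamma$ separates all elements of $V$. For this $\gamma$, the mapping $x\mapsto x^{(\gamma)}$ sends each subcube with free set $V$ bijectively onto a $k$-dimensional subcube of $\{0,1\}^{n'}$. We construct $\Phi$ for the length $n'$ and use the concatenation of the $k^3$ vectors $\Phi(x^{(\gamma)})$. It is still $(\Delta,\eps/2)$-injective on every source, and its coordinates still have degree at most $b$. The factor $k^3$ is allowed for in~\eqref{e-count}. Since $(n')^k\leq4^kn$, the concatenation is computable in polynomial time.

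\medskip
\noindent{\bf The function $f$.} In both theorems, the restrictions of the first stage have descriptions of at most $2^{k/2}$ bits, and its values have at most $2^{k/2}$ bits. We list all descriptions and let $\mathcal F$ consist of those that define $(\Delta,\eps/2)$-injective mappings. The proof of Lemma~\ref{l-random} has $2^{O(2^k)}$ bad events. Each concerns a sum of at most $2^k$ independent terms that are multiples of $1/|D|$, so its conditional probability can be computed exactly by dynamic programming. Conditional expectations give $f$ in time $2^{O(2^k)}$.

\medskip
This completes the proofs of Theorems~\ref{t-zero} and~\ref{t-bit}.

\section{Conclusions and open problems}

For $n=\exp^\ell(k)$ with $\ell$ fixed, $k$ large and constant error, the number of bits that must be lost is bounded in terms of $\ell$ alone. It lies between $\ell-4$ and $2^{2^{O(\ell)}}$. Is it polynomial, or even linear, in $\ell$? One exponential in our bound comes from waiting for a chain in Lemma~\ref{l-moved}. The other comes from waiting for the whole set $Z$ in Corollary~\ref{c-rigid}.

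This question is related to the threshold for extracting almost all entropy. For zero-fixing sources the threshold is $(\log^*n)^{1+o(1)}$. For bit-fixing sources we only know that it lies between $(1-o(1))\log^*n$ and $2^{2^{O(\log^*n)}}$. It would be interesting to know whether the two kinds of sources really behave differently in this range.

We have not optimized the exponent 8 in Theorem~\ref{t-bit}, but our argument does not give the linear dependence on $\log(1/\eps)$ that holds in Theorem~\ref{t-zero}. Finally, the second stage of both extractors is found by a search. A direct construction might give polynomial time for all $k$.

\end{document}
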